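\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\begin{document}

\title[A short proof of the sharp $C^1$ threshold]{A short proof of the sharp
$C^1$ threshold for invariant graphs of dissipative twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li and Wang showed that $(1-\sqrt\la)^2$ is the largest $C^1$ size of
perturbation for which a standard-like twist map of Jacobian $\la\in(0,1)$ must
keep a $C^1$ invariant graph. We give short, self-contained proofs of both
halves of their result. Up to and including the threshold, one area identity
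yields existence and uniqueness of the graph, and one supremum yields its $C^1$
regularity. Above the threshold, the explicit family of interval maps
$x\mapsto x\,\theta(x^t)$, $t>0$, yields graphs with corners for every
prescribed norm and every rational frequency.
\end{abstract}

\maketitle

\section{\sc Introduction}

Fix $\la\in(0,1)$ and put $\T:=\R/\Z$. For $\al=(\al_1,\al_2)\in\R^2$ and
$\phi\in C^1(\T)$ of mean zero, consider
\begin{equation}\label{F}
 F^\phi_{\la,\al}(x,y):=\bigl(x+\al_1+\la y+\phi(x),\ \al_2+\la y+\phi(x)\bigr),
\end{equation}
which covers a dissipative twist map of $\T\times\R$. Since $\phi$ vanishes
somewhere, its norm $\|\phi\|_{C^1}:=\max\{\|\phi\|_{C^0},\|\phi'\|_{C^0}\}$
equals $\|\phi'\|_{C^0}$. An \emph{invariant graph} is the graph $\Gamma$ of a
continuous $1$-periodic function $\Psi$ such that
$F^\phi_{\la,\al}(\Gamma)=\Gamma$. Its \emph{frequency} is the rotation number
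of the map induced on the $x$-coordinate.

\begin{Definition}\label{NH}
A $C^1$ invariant graph $\Gamma$ of $F=F^\phi_{\la,\al}$, viewed in
$\T\times\R$, is \emph{$1$-normally hyperbolic} if $T\Gamma$ has a continuous
$DF$-invariant complement $N^s$ and there are $C>0$ and $\nu\in(0,1)$ such that
\[
 \|DF^n|_{N^s_z}\|\le C\nu^n,\qquad
 \|DF^n|_{N^s_z}\|\,\|(DF^n|_{T_z\Gamma})^{-1}\|\le C\nu^n
\]
for all $z\in\Gamma$ and $n\ge0$.
\end{Definition}

When $\phi=0$, the line $y=\al_2/(1-\la)$ is such a graph, so it survives
$C^1$-small perturbations \cite{HPS}. Huang, Li and Wang \cite{HLW} settled the
quantitative problem that this raises.

\begin{itemize}
\item \textbf{Question:} {\it How large may $\|\phi\|_{C^1}$ be before a $C^1$
invariant graph can fail to exist?}
\end{itemize}

\subsection{Main results}
We reprove their answer, which consists of the following two theorems
\cite[Theorems 1 and 2]{HLW}. The first concerns persistence.

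\begin{Theorem}\label{T1}
Let $\la\in(0,1)$ and $\al\in\R^2$, and let $\phi\in C^1(\T)$ have mean zero. If
\[
 \|\phi\|_{C^1}\le(1-\sqrt\la)^2,
\]
then $F^\phi_{\la,\al}$ has exactly one invariant graph, and this graph is
$C^1$. If the inequality is strict, the graph is $1$-normally hyperbolic.
\end{Theorem}

The proof in \cite{HLW} runs a graph transform and then, following \cite{BB},
iterates a cone field. The widths of the nested cones are estimated, their
intersection is identified with the tangent line, and that line is shown to vary
continuously. Kong, Massetti and Wang \cite{KMW} extend the existence and
regularity statements to all dimensions. They treat formula \eqref{A} below as a
fixed-point problem and prove that the differentiated iterates converge. Li and
Wang \cite{LW} also prove convergence of the derivatives, below the threshold,
after expressing the graph transform through the inverse of the base map.

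We use that form of the graph transform too, but in $L^1$, where it multiplies
distances by exactly $\la$. The area argument that gives uniqueness in
\cite{HLW} then gives existence as well. For regularity we use no iteration. We
apply the one-step cone estimate of \cite{HLW} a single time, to the gap between
the upper and lower two-point slopes of the invariant graph. These slopes
describe Bouligand's paratingent cone, a familiar tool for curves invariant
under twist maps (see \cite{AB}). Differentiability and continuity of the
derivative follow together.

The second theorem says that the constant cannot be raised.

\begin{Theorem}\label{T2}
Let $\la\in(0,1)$, $\beta\in\mathbb Q$ and $a^*>(1-\sqrt\la)^2$. There are
$\al\in\R^2$ and $\phi\in C^\infty(\T)$ of mean zero, with
$\|\phi\|_{C^1}=a^*$, such that $F^\phi_{\la,\al}$ has exactly one invariant
graph. This graph is Lipschitz, has frequency $\beta$, and is not everywhere
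differentiable.
\end{Theorem}

The larger simplification is here. The only earlier proof we know is that of
\cite{HLW}, which is quoted in \cite{KMW}. Building on Herman \cite{H83} and
Arnaud \cite{Ar11}, it starts from a circle map with corners and reads off the
perturbation. We borrow three ideas from it: the two slopes at a corner should
have product $\la$, the slope should vary slowly on a logarithmic scale, and the
exact norm should come from the intermediate value theorem. In \cite{HLW} these
ideas are carried out with a template made of two logarithmic cutoffs and a
correction of the mean, two-sided error estimates, a second template of large
norm, an interpolation between the two, and a matching of jets at the corners.

Two choices remove all of these steps. First, we take the slopes at the corner
to be $1$ and $\la$, so that one explicit formula defines the circle map.
Second, we let the cutoff depend on $x^t$, so that the limit of slow variation
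becomes the ordinary parameter value $t=0$. The norm is continuous in $t$, tends
to infinity with $t$, and at $t=0$ equals
\begin{equation}\label{const}
 \max_{\la\le z\le1}\Bigl|z+\frac\la z-(1+\la)\Bigr|=(1-\sqrt\la)^2 .
\end{equation}
This identity holds because $z+\la/z$ is convex, equals $1+\la$ at both ends of
$[\la,1]$, and has minimum $2\sqrt\la$ there.

\begin{Remark}\label{R}
Three complements from \cite{HLW} are recovered in Section~\ref{S4}.
\begin{enumerate}
\item[(a)] Normal hyperbolicity can fail when $\|\phi\|_{C^1}=(1-\sqrt\la)^2$.
\item[(b)] Normally hyperbolic graphs also occur above the threshold.
\item[(c)] In Theorem~\ref{T2}, $\phi$ can be taken in any Gevrey class of order
$s>1$.
\end{enumerate}
\end{Remark}

\subsection{A key ingredient: the Herman--Mather formula}
Both proofs use a formula of Herman \cite{H83} and Mather \cite{M84}, in the
dissipative form due to Sorrentino and Wang \cite{SW}. We include its
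derivation. Call a continuous map $u\colon\R\to\R$ a \emph{lift} if
$u(x+1)=u(x)+1$, and let $D^0(\T)$ be the group of strictly increasing lifts.
Put
\[
 G(x):=(1+\la)x+(1-\la)\al_1+\la\al_2+\phi(x).
\]
In the affine coordinates $(x,v)$ with $v:=x-y-\al_1+\al_2$, the map \eqref{F}
becomes
\[
 H(x,v)=(G(x)-\la v,\ x),
\]
and the graph of $\Psi$ becomes the graph of the lift
$h:=\Id-\Psi-\al_1+\al_2$. We have $H(x,h(x))=(g(x),x)$, where $g:=G-\la h$ is a
lift and hence onto. So the graph is invariant if and only if $h\circ g=\Id$,
that is, $g\in D^0(\T)$ and $h=g^{-1}$. Invariant graphs therefore correspond
bijectively to solutions $g\in D^0(\T)$ of
\begin{equation}\tag{A}\label{A}
 g+\la g^{-1}=G .
\end{equation}
The map induced on the graph is $g$, and
\begin{equation}\label{Psi}
 \Psi=\Id-g^{-1}-\al_1+\al_2 .
\end{equation}

\medskip
\noindent\textbf{Notation convention.} We write $\mu:=\sqrt\la$, and
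$u[y,z]:=(u(y)-u(z))/(y-z)$ for $y\ne z$.

\section{\sc Proof of Theorem \ref{T1}}\label{S2}

Since $G'=1+\la+\phi'$, the hypothesis implies
\begin{equation}\label{low}
 \min G'\ge 1+\la-(1-\mu)^2=2\mu,
\end{equation}
with strict inequality if the hypothesis is strict. No other bound on $\phi$
will be used.

\subsection{Existence and uniqueness of a Lipschitz graph}
For lifts $u_1,u_2$, let $d(u_1,u_2):=\int_0^1|u_1-u_2|$. If
$u_1,u_2\in D^0(\T)$, then
\begin{equation}\label{area}
 d(u_1^{-1},u_2^{-1})=d(u_1,u_2).
\end{equation}
Indeed, the plane region between the graphs of $u_1$ and $u_2$ is invariant
under translation by $(1,1)$. The two sides of \eqref{area} are the areas of its
intersections with the strips $\R\times[0,1)$ and $[0,1)\times\R$, and both
strips are fundamental domains for this translation.

\begin{Lemma}\label{exist}
For any $\al$ and $\phi$, equation \eqref{A} has at most one solution in
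$D^0(\T)$. Under \eqref{low} it has a solution, whose inverse is
$\mu^{-1}$-Lipschitz.
\end{Lemma}

\begin{proof}
Two solutions satisfy $d(g_1,g_2)=\la\,d(g_1^{-1},g_2^{-1})=\la\,d(g_1,g_2)$, so
they coincide.

Let $X$ be the set of $\mu^{-1}$-Lipschitz lifts. It contains $\Id$, and it is
complete for $d$ by the Arzel\`a--Ascoli theorem. If \eqref{low} holds and
$h\in X$, all difference quotients of the lift $G-\la h$ are at least
$2\mu-\la/\mu=\mu$. Hence $\mathcal Th:=(G-\la h)^{-1}$ exists and lies in $X$.
By \eqref{area},
\[
 d(\mathcal Th_1,\mathcal Th_2)=d(G-\la h_1,G-\la h_2)=\la\,d(h_1,h_2).
\]
So $\mathcal T$ has a fixed point $h$, and $g:=G-\la h=h^{-1}$ solves \eqref{A}.
\end{proof}

\subsection{$C^1$ regularity of the graph}
Let $g$ be this solution and $h=g^{-1}$. By \eqref{Psi}, the next lemma
completes the proof of the first assertion of Theorem~\ref{T1}.

\begin{Lemma}\label{C1}
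Under \eqref{low}, $h$ is of class $C^1$.
\end{Lemma}

\begin{proof}
Let $h^+(x)$ and $h^-(x)$ be the upper and lower limits of $h[y,z]$ as
$(y,z)\to(x,x)$ with $y\ne z$. Then $0\le h^-\le h^+\le\mu^{-1}$. Put
$\omega:=h^+-h^-$ and $M:=\sup\omega<\infty$.

From $h\circ g=\Id$ and $g=G-\la h$ we get
\[
 h[g(y),g(z)]=\frac1{G[y,z]-\la h[y,z]} .
\]
The denominator is at least $\mu$, and $G[y,z]\to G'(x)$ as $(y,z)\to(x,x)$
because $G$ is $C^1$. Since $g$ is a homeomorphism, taking upper and lower
limits gives
\[
 h^\pm(g(x))=\frac1{G'(x)-\la h^\pm(x)} .
\]
Now $G'-\la h^+\ge\mu$, and so $G'-\la h^-\ge\mu+\la\omega$. Subtracting the two
identities, we find
\[
 \omega\circ g=\frac{\la\omega}{(G'-\la h^+)(G'-\la h^-)}
 \le\frac{\omega}{1+\mu\omega}\le\frac{M}{1+\mu M}.
\]
As $g$ is onto, $M\le M/(1+\mu M)$, which forces $M=0$.

Thus, for every $x$, the quotient $h[y,z]$ has a limit as $(y,z)\to(x,x)$.
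Taking $z=x$ shows that $h'(x)$ exists and equals this limit. Letting first
$z\to y$ and then $y\to x$ shows that $h'(y)\to h'(x)$.
\end{proof}

\subsection{Normal hyperbolicity}
Suppose that \eqref{low} is strict, so that $m:=\min G'-\mu>\mu$. Then
$g'=G'-\la h'\ge m$. On continuous functions $\sigma\colon\T\to[0,\mu]$,
consider the usual backward action on slopes,
\[
 \sigma\longmapsto\frac{\la}{G'-\sigma\circ g}.
\]
The denominator is at least $m$. So the image takes values in
$(0,\la/m]\subset(0,\mu)$, and the operator contracts the uniform distance by
the factor $\la/m^2<1$. Its fixed point $\sigma$ satisfies
$G'\sigma-\la=\sigma\cdot(\sigma\circ g)$. The periodic vector fields
$e:=(1,h')$ and $w:=(\sigma,1)$ along the graph of $h$ therefore satisfy
\[
 DH\,e=g'\cdot(e\circ g),\qquad DH\,w=\sigma\cdot(w\circ g),\qquad
 \text{where } DH=\begin{pmatrix}G'&-\la\\1&0\end{pmatrix}.
\]
The field $e$ is tangent to the graph, and $w$ is transverse to it because
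$\det(e,w)=1-\sigma h'>0$. In the continuous metric that makes $e,w$
orthonormal, the tangent multiplier is $g'\ge m>\mu$ and the multiplier on
$N^s:=\R w$ is $\sigma\le\la/m<\mu$. Any two continuous metrics along a compact
graph are comparable, so Definition~\ref{NH} holds with
$\nu=\max\{\la/m,\la/m^2\}<1$. This proves Theorem~\ref{T1}. \qed

\section{\sc Proof of Theorem \ref{T2}}

We first treat frequency zero. The other rational frequencies follow by
rescaling.

\begin{Proposition}\label{P}
For every $a^*>(1-\mu)^2$ there is $f\in D^0(\T)$ with the following properties.
\begin{enumerate}
\item[(i)] $f$ restricts to a $C^\infty$ diffeomorphism of $[0,1]$. At each
integer its left derivative is $1$ and its right derivative is $\la$.
\item[(ii)] $f+\la f^{-1}$ is $C^\infty$ on $\R$, and
$\|(f+\la f^{-1})'-(1+\la)\|_{C^0}=a^*$.
\end{enumerate}
\end{Proposition}

\subsection{The one-parameter family}

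\begin{proof}[Proof of Proposition~\ref{P}]
\textit{Step 1. The maps.}
Fix a nondecreasing $C^\infty$ function $\theta\colon[0,1]\to[\la,1]$ that
equals $\la$ near $0$ and $1$ near $1$. For $t>0$, define
\[
 f_t(x):=x\,\theta(x^t),\qquad 0\le x\le1 .
\]
Then $f_t(x)=\la x$ near $0$, $f_t(x)=x$ near $1$, and
\[
 f_t'(x)=P_t(x^t),\qquad\text{where }P_t(r):=\theta(r)+t\,r\,\theta'(r)\ge\la .
\]
So $f_t$ is a $C^\infty$ diffeomorphism of $[0,1]$, and its extension by
$f_t(x+1)=f_t(x)+1$ satisfies (i).

\medskip
\noindent\textit{Step 2. The corners cancel.}
The function $G_t:=f_t+\la f_t^{-1}$ is $C^\infty$ outside $\Z$. For $x$ near
$0$,
\[
 G_t(x)=\begin{cases}x+\la x,&x\le0,\\ \la x+\la\cdot x/\la,&x\ge0,\end{cases}
\]
which is $(1+\la)x$ in both cases. Since $G_t-(1+\la)\Id$ is periodic, $G_t$ is
affine near every integer. Hence it is $C^\infty$ on $\R$.

\medskip
\noindent\textit{Step 3. The norm.}
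Put $N(t):=\|G_t'-(1+\la)\|_{C^0}$. For $0<x<1$ and $r=x^t$ we have
$f_t(x)^t=r\,\theta(r)^t$, so
\[
 G_t'(f_t(x))=f_t'(f_t(x))+\frac\la{f_t'(x)}
 =P_t\bigl(r\,\theta(r)^t\bigr)+\frac\la{P_t(r)} .
\]
As $x$ runs through $(0,1)$, so do $f_t(x)$ and $r$. Therefore
\[
 N(t)=\max_{0\le r\le1}
 \Bigl|P_t\bigl(r\,\theta(r)^t\bigr)+\frac\la{P_t(r)}-(1+\la)\Bigr| .
\]
Because $\theta\ge\la$ and $P_t\ge\la$, the expression under the maximum is
defined and jointly continuous for $(t,r)\in[0,\infty)\times[0,1]$,
\emph{including $t=0$}. So $N$ extends continuously to $[0,\infty)$. Since
$P_0=\theta$ has range $[\la,1]$, identity \eqref{const} gives
\[
 N(0)=\max_{0\le r\le1}\Bigl|\theta(r)+\frac\la{\theta(r)}-(1+\la)\Bigr|
 =(1-\mu)^2<a^* .
\]
On the other hand, $G_t'\ge f_t'$ on $(0,1)$ and $\theta$ is not constant, so
\[
 N(t)\ge\max P_t-(1+\la)\ge t\max_{0\le r\le1}r\,\theta'(r)-1
 \longrightarrow\infty\qquad(t\to\infty).
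\]
Hence $N(t)=a^*$ for some $t>0$, and $f:=f_t$ satisfies (ii).
\end{proof}

\subsection{Recovery of the perturbation and the graph}
Write $\beta=p/q$ in lowest terms with $q\ge1$. With $f$ as in
Proposition~\ref{P}, define $g\in D^0(\T)$ by
\[
 g(x):=\frac{f(qx)+p}{q},\qquad\text{so that}\qquad
 g^{-1}(x)=\frac{f^{-1}(qx)-p}{q}.
\]
Since $f$ fixes the integers, $g^n(0)=np/q$, so $g$ has rotation number $\beta$.
Moreover,
\[
 (g+\la g^{-1})(x)=\frac1q\,(f+\la f^{-1})(qx)+(1-\la)\beta .
\]
By (ii), the periodic function $g+\la g^{-1}-(1+\la)\Id$ is $C^\infty$, and its
derivative has uniform norm $a^*$. Let $c$ be the mean of this function, and set
\[
 \phi:=g+\la g^{-1}-(1+\la)\Id-c,\qquad
 \al:=\Bigl(\frac c{1-\la},\,0\Bigr).
\]
Then $\phi\in C^\infty(\T)$ has mean zero, $\|\phi\|_{C^1}=a^*$, and $g$ solves
\eqref{A}. So the graph of $\Psi=\Id-g^{-1}-\al_1$ is invariant and has
frequency $\beta$. It is the only invariant graph by the first part of
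Lemma~\ref{exist}, which requires no smallness. By (i), $\Psi$ is Lipschitz and
is smooth outside $q^{-1}\Z$. At each point of $q^{-1}\Z$ its left derivative is
$0$ and its right derivative is $1-1/\la\ne0$. This proves Theorem~\ref{T2},
with exactly $q$ points of non-differentiability per period. \qed

\medskip
Near a corner $\phi$ is constant, so the map agrees there with an integrable
one. The graph follows the neutral direction on the left of the corner and the
strong stable direction on its right. For earlier work on how an invariant
circle loses smoothness at a periodic orbit, see \cite{ACHM}.

\section{\sc Verification of Remark \ref{R}}\label{S4}

(a) The example and the argument are those of \cite{HLW}. Take $\al=0$ and
$\phi(x)=-(1-\mu)^2\sin(2\pi x)/(2\pi)$, whose norm is $(1-\mu)^2$. As $G$ is
odd, $x\mapsto-g(-x)$ solves \eqref{A} whenever $g$ does. By uniqueness
$g(0)=0$, so the origin is a fixed point of $H$ on the invariant graph. There
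$G'(0)=2\mu$, so $DH$ is a nonscalar matrix with the double eigenvalue $\mu$. It
has only one invariant line, and no invariant splitting exists.

(b) Section~\ref{S2} gives normal hyperbolicity whenever
$\min\phi'>-(1-\mu)^2$. Take for $\phi'$ a tall nonnegative bump of mean less
than $(1-\mu)^2$, minus that mean. Then $\|\phi\|_{C^1}$ can be as large as we
wish.

(c) For $s>1$, the Gevrey class of order $s$ contains cutoffs $\theta$ as in
Step~1. It also contains the analytic functions, and it is closed under
products, composition and inversion of diffeomorphisms (see \cite{RS}). With
such a $\theta$, the function $G_t$ is locally Gevrey outside $\Z$. It is affine
near $\Z$, so $\phi$ is Gevrey of order $s$.

\end{document}
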